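# Existence and uniqueness of the sequential BLM procedure and its scales at higher orders of pQCD

Claude

*Autonomous unpublished manuscript*

**Abstract.** The sequential extension of the Brodsky–Lepage–Mackenzie procedure rests on an expansion of the perturbative coefficients in products of $\beta$-function coefficients. This expansion has been postulated for all orders but constructed only through $\alpha_s^4$, where its conformal term was left flavour dependent. We treat any simple gauge group with any set of Dirac fermions. We prove that the expansion exists and is unique through $\alpha_s^N$ if and only if the first $N-1$ coefficients of the quenched QED $\beta$-function are nonzero. Known results cover $N\le7$. The elements are independent of the fermion content below a certain order, which we determine for every group and show to be sharp. For SU(3) this order is $\alpha_s^6$. We give all the scales in closed form and obtain the unique matter-independent expansions of the Adler function and the Bjorken sum rule in QCD at order $\alpha_s^4$.

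## 1 Introduction

This paper has two aims. The first is to find out when the Brodsky–Lepage–Mackenzie (BLM) procedure [1] has an unambiguous extension to higher orders. The second is to remove the flavour dependence that remains in the best existing realization of this extension.

Let $a=\alpha_s/(4\pi)$ and

$$
\frac{da}{d\ln\mu^2}=-\beta(a),\qquad \beta(a)=\sum_{k\ge0}\beta_ka^{k+2}.\tag{1.1}
$$

Mikhailov's sequentially extended BLM (seBLM) procedure [2] for a series $S=d_0+\sum_{n\ge1}d_na^n$ starts from the $\{\beta\}$-expansion

$$
d_n=\sum_{|i|\le n-1}d_n[i_0,i_1,\ldots]\;\beta_0^{i_0}\beta_1^{i_1}\cdots\beta_{n-2}^{i_{n-2}},\qquad |i|=\sum_k(k+1)i_k .\tag{1.2}
$$

The terms are arranged in a matrix with row index $n$ and column index $j=n-|i|$. Each column is absorbed into its own scale, and only the diagonal ("conformal") elements $d_n[0]$ remain. In [2] the form (1.2) was motivated by diagrams and assumed for general $n$. It was obtained explicitly for the Adler function through $a^3$, with light gluinos as an auxiliary degree of freedom.

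Other extensions of BLM were developed in [3–5]. The Principle of Maximum Conformality [6] and the two-fold expansion [7, 8] also use (1.2), with different values of the elements. They can differ because the dependence on the single variable $n_f$ does not determine the elements; see [9, 10].

The most complete determination is due to Baikov and Mikhailov [12]. They applied the method of [10] to Chetyrkin's $a^4$ results for arbitrary fermion representations [11]. A light-by-light contribution was left in the conformal element, which for SU(3) reads $d_4[0]\approx-25105.6+20.54\,n_f$ [13]. Further terms of this kind were expected at $a^5$ [10, 12]. Recent applications are discussed in [14]. We know of no proof that (1.2) exists or is unique in general.

Our results go beyond these works in three respects:

(i) We prove existence and uniqueness under a necessary and sufficient condition on quenched QED. The condition is known to hold through order $a^7$, three orders beyond [12]. For higher orders our result remains conditional.

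(ii) We determine where a residual dependence on the fermion content can occur, and prove that in general it does occur there. For SU(3) it is absent through $a^5$, and it never enters the first five columns.

(iii) We show that for SU(3) the flavour dependence of $d_4[0]$ can be removed, in exactly one way. Three of the seven elements of [12] change as a result.

Section 2 introduces the variables that describe the fermion content, and Sec. 3 illustrates them with the light-by-light term. The main statement is proved in Sec. 4. The scales are constructed in Sec. 5 and applied in Sec. 6. Section 7 establishes sharpness. The colour algebra, explicit formulae and one positivity proof are collected in Appendices A–C.

## 2 Moment representation for colour factors

We take a compact simple group $G$ of dimension $N_A$, with $n_r$ massless Dirac fermions in each irreducible representation $r$. The index and quadratic Casimir of $r$ are $T_r$ and $C_r$. Perturbative coefficients are polynomials in the $n_r$, which we regard as free variables. The external quark, or *probe*, stays in a fixed representation $F$. We use the $\overline{\rm MS}$ scheme unless stated otherwise.

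**Admissible series.** A *colour graph* is a closed, possibly disconnected graph whose edges contract adjoint indices. Each vertex is a structure constant $f^{abc}$, a generator on a matter loop, or a generator on a closed probe line. A matter loop carries $\sum_rn_r\,{\rm tr}_r$. Reversing a loop with $m$ vertices multiplies its Feynman integral by $(-1)^m$. We may therefore replace ${\rm tr}_r$ by $\frac12({\rm tr}_r+{\rm tr}_{\bar r})$, and we always do so.

We call $S$ *admissible* if

$$
d_n=\sum_\Gamma w_\Gamma\,c_\Gamma .\tag{2.1}
$$

Here the sum is finite and the weights $w_\Gamma$ do not depend on the $n_r$. Each $c_\Gamma$ is the value of a colour graph with $2n$ vertices, at least two of which lie on probe lines.

This is the form the Feynman rules give for the Adler function, the Bjorken sum rule and Wilson-line correlators. Indeed, every power of $g$ brings one vertex, if the four-gluon vertex is written as a sum of products $ff$. A counterterm of order $a^k$ contributes graphs with $2k$ vertices. For the same reason $\beta_k$ is a combination of graphs with $2k+2$ vertices and no probe. These arise from closing the background-field self-energy with $\delta^{ab}/N_A$.

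**Moments.** Identify symmetric tensors with polynomials in an adjoint vector $\xi^a$. Write $(p,p')$ for the full contraction of two tensors of equal rank, and put $\rho=\xi^a\xi^a$. Let $H_m$ be the space of *traceless* symmetric invariant tensors of rank $m$, and choose an orthogonal basis $\{h\}$ in each $H_m$. The symmetrized matter loop of even rank $m$ is

$$
t_m(\xi)=\sum_rn_r\,{\rm tr}_r(\xi^aT^a)^m .\tag{2.2}
$$

We call its components the *moments*:

$$
s_k=\frac{(\rho^{k+1},t_{2k+2})}{N_A},\qquad
y_{h,k}=(\rho^kh,\,t_{2k+\deg h}),\qquad k\ge0,\tag{2.3}
$$

where $\deg h$ is even and positive. Symmetrized traces and their traceless parts are standard tools [15, 16].

We assign to $s_k$ the *weight* $k+1$ and to $y_{h,k}$ the *threshold* $k+\deg h$. For a monomial $s^\alpha y^\gamma$, let $|\alpha|$ be the total weight of its $s$-factors. Let $\theta(\gamma)$ be the largest threshold among its $y$-factors, with $\theta=0$ if there are none.

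The smallest threshold is the least even $m>0$ with $H_m\ne0$. We denote it by $\ell_G$. It follows from the degrees of the basic invariants (Appendix A):

$$
\ell_G=\begin{cases}
4,& {\rm SU}(N\ge4),\ {\rm SO}(N\ge5),\ {\rm Sp}(2N\ge4),\\
6,& {\rm SU}(3),\ G_2,\ F_4,\ E_6,\ E_7,\\
8,& E_8,\\
\infty,& {\rm SU}(2).
\end{cases}\tag{2.4}
$$

**Three properties.** The following facts are proved in Appendix A.

**(P1)** The moments are algebraically independent functions of the $n_r$.

**(P2)** A colour graph with $V$ vertices, $v$ of them on probe lines, is a linear combination of monomials $s^\alpha y^\gamma$. The coefficients do not depend on the $n_r$, and

$$
2|\alpha|\le V-v,\qquad 2|\alpha|+2\theta(\gamma)\le V.\tag{2.5}
$$

**(P3)** The $\beta$-function coefficients have the triangular form

$$
\beta_k=q_ks_k+R_k(s_0,\ldots,s_{k-1};y).\tag{2.6}
$$

Here $q_k$ is the coefficient of the term linear in the number of flavours in $\beta_k$ of QED.

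The quenched coefficients $q_k$ are known through five loops [17] and, recently, at six loops [18]. In the convention (1.1),

$$
\begin{gathered}
q_0=-\tfrac43,\quad q_1=-4,\quad q_2=2,\quad q_3=46,\quad q_4=-\tfrac{4157}6-128\zeta_3,\\
q_5=\tfrac{39239}{6}-5888\zeta_3+12800\zeta_5\approx1.27\cdot10^4 .
\end{gathered}\tag{2.7}
$$

For the general argument we need only that none of them is zero.

## 3 An illustration: the box term

It is customary to use the variables $x_k=\sum_rn_rT_rC_r^k$. Contracting the symmetrized traces of rank two and four gives $s_0=x_0$ and $s_1=x_1-C_Ax_0/6$.

The coefficient $d_4$ of the nonsinglet Adler function $D$ is a polynomial in $x_0,x_1,x_2$ plus the box term [11]

$$
-16K\,B,\qquad B=\sum_rn_r\frac{d_F^{abcd}d_r^{abcd}}{\dim F},\qquad K=13+16\zeta_3-40\zeta_5\approx-9.2442 .\tag{3.1}
$$

In [12] the whole of (3.1) is assigned to $d_4[0]$.

Let us project the matter loop on $\rho^2$. We have $(\rho^2,\rho^2)=N_A(N_A+2)/3$ and $d_F^{aabb}=\dim F\;C_F(C_F-C_A/6)$. Hence

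$$
B=\eta\,s_1+Y,\qquad \eta=\frac{3C_F(C_F-C_A/6)}{N_A+2},\tag{3.2}
$$

where $Y$ is a linear combination of the $y_{h,0}$ with $h\in H_4$. For SU($N$) with $n_f$ fundamental quarks, $B=n_f(N^2-1)(N^4-6N^2+18)/(96N^3)$, and therefore

$$
Y=n_f\,\frac{(N^2-1)(N^2-4)(N^2-9)}{96N(N^2+1)} .\tag{3.3}
$$

The first two equations in (B.1) give

$$
s_1=-\frac{53}{24}C_A^2+\frac{11}{8}C_A\beta_0-\frac14\beta_1 .\tag{3.4}
$$

For SU(3) we have $H_4=0$, so $Y$ vanishes for *every* fermion content. With $\eta=1/3$,

$$
B=-\frac{53}{8}+\frac{11}{8}\beta_0-\frac1{12}\beta_1 .\tag{3.5}
$$

For example, $(\beta_0,\beta_1)=(11,102)$ gives $B=0$, and $(9,64)$ gives $B=3\cdot\frac5{36}$. These are the correct values for $n_f=0$ and $n_f=3$.

Thus in SU(3) the box term is fixed by the $\beta$-function, although the box subgraph is not a charge-renormalization insertion. A rewriting of this term through $\beta_0$ alone was considered in [7]. That rewriting holds for fundamental quarks only, whereas (3.5) holds for all representations.

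## 4 Perturbation expansion: from moments to β-coefficients

**Main statement.** *Let $q_0,\ldots,q_{N-2}$ be nonzero, let $S$ be admissible, and let $n\le N$.*

*(a) There is exactly one expansion (1.2) that holds for all fermion contents and whose elements are polynomials in the moments $y$.*

*(b) An element in column $j=n-|i|$ contains only moments $y$ of threshold at most $j$. In particular, all elements in the columns $j<\ell_G$ are independent of the fermion content.*

*Conversely, if $q_k$ is the first vanishing quenched coefficient, uniqueness fails at order $a^{k+2}$.*

**Derivation.** Let $\mathcal F_M$ be the span of the monomials $s^\alpha y^\gamma$ with $|\alpha|+\theta(\gamma)\le M$. Define $\mathcal F'_M$ in the same way with $\beta_k$ in place of $s_k$. Since $\theta(\gamma+\gamma')\le\theta(\gamma)+\theta(\gamma')$,

$$
\mathcal F'_M\,\mathcal F'_{M'}\subset\mathcal F'_{M+M'} .\tag{4.1}
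$$

By (P2), $R_k\in\mathcal F_{k+1}$. For $k\le N-2$ we solve (2.6):

$$
s_k=q_k^{-1}\bigl(\beta_k-R_k(s_0,\ldots,s_{k-1};y)\bigr).\tag{4.2}
$$

Suppose that $s_m\in\mathcal F'_{m+1}$ for all $m<k$. By (4.1), each monomial $s^\alpha y^\gamma$ of $R_k$ then lies in $\mathcal F'_{|\alpha|+\theta(\gamma)}\subset\mathcal F'_{k+1}$. So $s_k\in\mathcal F'_{k+1}$, and by induction this holds for all $k\le N-2$.

Now apply (P2) to $d_n$, with $V=2n$ and $v\ge2$. Its monomials satisfy $|\alpha|\le n-1$ and $|\alpha|+\theta(\gamma)\le n$. The first inequality shows that only $s_0,\ldots,s_{n-2}$ occur and that $s^\alpha\in\mathcal F'_{n-1}$. Substituting (4.2) therefore gives (1.2) with $|i|\le n-1$.

The second inequality gives $d_n\in\mathcal F'_n$. Every monomial $\beta^iy^\gamma$ in $d_n$ thus has $\theta(\gamma)\le n-|i|$, which is (b).

Equations (2.6) and (4.2) are mutually inverse polynomial substitutions. By (P1), the quantities $\beta_0,\ldots,\beta_{N-2}$ and the $y$ are therefore algebraically independent. This proves uniqueness.

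Finally, suppose that $q_k=0$ and all earlier coefficients are nonzero. Then $\beta_k=R_k$ is a polynomial in $\beta_0,\ldots,\beta_{k-1}$ and the $y$, of weight at most $k+1$. So $\beta_k-R_k$ is a nontrivial representation of zero in the form (1.2) with $n=k+2$. This completes the proof.

By (2.7), the statement holds unconditionally for $N=7$. For $n<\ell_G$ no $y$ occurs, and the expansion involves no convention: it is the only one with matter-independent elements. From order $\ell_G$ on, it depends on our choice to describe the remaining freedom by traceless tensors.

**How many representations are needed.** Let $2\le n<\ell_G$ and $n\le N$. Suppose $d_n$ is computed for arbitrary multiplicities of a given set of nontrivial representations. *This determines all the elements if and only if the set has at least $n-1$ distinct Casimirs $C_r$.*

To see this, note that $N_Ax_k$ is a single matter loop with $k+1$ non-crossing chords. By (P2) and the argument for (P3), $x_k$ equals $s_k$ plus a linear combination of lower $s_m$ whenever $k+1<\ell_G$. The monomials of weight at most $n-1$ in the $\beta_k$ and those in the $x_k$ are therefore two bases of one space. With $n-1$ distinct Casimirs, the Vandermonde determinant shows that $x_0,\ldots,x_{n-2}$ are independent. With fewer, some monic polynomial of degree $n-2$ vanishes at all the $C_r$, and this gives a linear relation among the $x_k$.

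For quarks and gluinos, in any group, the relation is

$$
x_2=(C_F+C_A)x_1-C_FC_Ax_0 .\tag{4.3}
$$

By (B.1), $\beta_2$ is then a linear combination of $1,\beta_0,\beta_1,\beta_0^2,\beta_0\beta_1$. So gluinos alone do not fix the elements at order $a^4$, contrary to the statement in [10]. For SU(3) at order $a^5$, the representations $\mathbf3,\mathbf6,\mathbf8,\mathbf{10}$ suffice, and no three representations do.

## 5 Sequential BLM procedure in closed form

Let $S$ be admissible and renormalization-group (RG) invariant. All statements below refer to $S$ through order $a^N$, with $N$ as in Sec. 4. Define the column sums

$$
S_j=\sum_{n\ge j}a^n\sum_{|i|=n-j}d_n[i]\,\beta^i=d_j[0]\,a^j+\ldots,\qquad S=d_0+\sum_{j\ge1}S_j .\tag{5.1}
$$

**Each column is RG invariant.** Restore the dependence on $L=\ln(\mu^2/Q^2)$. The series is admissible for every $L$ and is annihilated by $\partial_L-\beta(a)\partial_a$. The term $\beta_ka^{k+2}\partial_a$ raises both $n$ and $|i|$ by $k+1$, so it preserves $j$. By uniqueness, different columns cannot cancel. Hence each $S_j$ is annihilated separately.

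**The scales.** Write $a=\bar a(t)$ with $t=\ln(\mu^2/\Lambda^2)$. The seBLM procedure [2] seeks a representation

$$
S=d_0+\sum_{j\ge1}d_j[0]\;a_1a_2\cdots a_j,\qquad a_j=\bar a(t_j).\tag{5.2}
$$

Each shift $t-t_j$ is to be a power series in $\beta_0a$ whose coefficients are polynomials in the ratios $\beta_k/\beta_0^{k+1}$. As in [2], we require $\beta_0\ne0$ and $d_j[0]\ne0$.

Since the $\beta_k$ and the $y$ are independent, we may rescale $a\to\lambda a$ and $\beta_k\to\lambda^{-k-1}\beta_k$ at fixed $y$. Then $S_j\to\lambda^jS_j$, the shifts are unchanged, and $a_j\to\lambda a_j$. Comparing powers of $\lambda$ in (5.1) and (5.2) gives $S_j=d_j[0]\,a_1\cdots a_j$. Therefore

$$
a_1=\frac{S_1}{d_1[0]},\qquad
a_j=\frac{d_{j-1}[0]}{d_j[0]}\,\frac{S_j}{S_{j-1}},\qquad
t-t_j=\int_a^{a_j}\frac{dz}{\beta(z)} .\tag{5.3}
$$

Conversely, these $a_j$ satisfy (5.2). They have the form $a+O(a^2)$, so the integral is a power series in $a$. It is invariant under the rescaling, so it has the required form.

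Equation (5.3) thus solves the recursion of [2], and the solution is unique. The scales do not depend on the initial $\mu$, because the $S_j$ do not. By part (b), the scales with $j<\ell_G$ depend on the fermions only through the $\beta$-function, at every order.

**Change of scheme.** The conformal series $S^*=d_0+\sum d_n[0]a^n$ is the value of $S$ at the formal *conformal point* $\beta_0=\beta_1=\cdots=0$, with the $y$ fixed. Evaluation at zeros of the $\beta_k$ was proposed in [10]. Equation (4.2) shows that this point exists and is unique. Since $S\mapsto S^*$ is an evaluation, it respects sums and products.

Let $a'=a(1+r_1a+r_2a^2+\ldots)$, where $r_k$ is a polynomial in the moments with $s$-weight at most $k$. This includes the effective charge of any admissible series with $d_1\neq0$. From $\beta'(a')=\beta(a)\,da'/da$ we obtain

$$
\beta'_k=\beta_k+\sum_{m<k}\beta_m\,P_{km}(r_1,\ldots,r_{k-m}),\tag{5.4}
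$$

where $P_{km}$ has $s$-weight at most $k-m$. The sum does not contain $s_k$. So (2.6) holds with the same $q_k$, and part (a) holds in the new scheme. Equation (5.4) also shows that both schemes have the same conformal point. Consequently

$$
S^*(a)=S'^*\bigl(a'^*(a)\bigr).\tag{5.5}
$$

Eliminating the coupling between the conformal series of two quantities therefore gives a scheme-independent relation. This is the property sought for commensurate scale relations in [4, 5].

## 6 seBLM procedure for the D function and the Bjorken sum rule

**Order $a^4$.** We use the normalization of [12], in which $d_1=3C_F$ is included in the elements. Let $\hat d_4[\,\cdot\,]$ denote the elements found there, with the term (3.1) omitted from $\hat d_4[0]$. Inserting (3.2) and (3.4) into (3.1) gives, for any group,

$$
\begin{aligned}
d_4[0,1]&=\hat d_4[0,1]+4K\eta,\\
d_4[1]&=\hat d_4[1]-22K\eta\,C_A,\\
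d_4[0]&=\hat d_4[0]+\tfrac{106}{3}K\eta\,C_A^2-16KY .
\end{aligned}\tag{6.1}
$$

The other four elements and all lower orders are unchanged. The box term in the Bjorken coefficient $c_4$ has the opposite sign [11], so its elements follow from (6.1) with $d\to c$ and $K\to-K$.

For SU(3), Eqs. (6.1) and (B.2) give

$$
\begin{aligned}
d_4[0,1]&=-\frac{1265}{9}-1640\zeta_3+\frac{6640}{3}\zeta_5,\\
d_4[1]&=\frac{81389}{9}-\frac{665284}{9}\zeta_3+31104\zeta_3^2+\frac{330680}{9}\zeta_5-\frac{10640}{3}\zeta_7,\\
d_4[0]&=\frac{18801781}{324}+\frac{4189574}{27}\zeta_3-261000\zeta_5 .
\end{aligned}\tag{6.2}
$$

**Table 1.** Elements at order $a^4$ for SU(3). New values are in bold.

| element | $d_4$ in [12, 13] | $d_4$ here | $c_4$ in [12, 13] | $c_4$ here |
|---|---|---|---|---|
| $[3]$ | 8.720 | 8.720 | −89.630 | −89.630 |
| $[1,1]$ | 58.487 | 58.487 | −61.647 | −61.647 |
| $[0,0,1]$ | −34.955 | −34.955 | 29.722 | 29.722 |
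| $[2]$ | 154.47 | 154.47 | −707.17 | −707.17 |
| $[0,1]$ | 195.46 | **183.14** | −193.03 | **−180.70** |
| $[1]$ | −550.54 | **−347.17** | 11053.7 | **10850.4** |
| $[0]$ | $-25105.6+20.54\,n_f$ | **−26085.5** | $6932.7-20.54\,n_f$ | **7912.5** |

As a check, take $n_f=3$, so that $(\beta_0,\beta_1,\beta_2)=(9,64,3863/6)$. The new elements sum to $d_4/4^4\approx49.08$ and $c_4/4^4\approx-175.7$, the known values [19].

The final form of the Adler function is

$$
D=1+4\,a_1+\tfrac43\,a_1a_2-2295.84\,a_1a_2a_3-26085.5\,a_1a_2a_3a_4+O(a^5).\tag{6.3}
$$

By (5.3), $a_4=a+\ldots$ and

$$
\begin{aligned}
a_1&=a+0.6918\beta_0a^2+(3.103\beta_0^2-1.200\beta_1)a^3+(2.180\beta_0^3+14.62\beta_0\beta_1-8.739\beta_2)a^4+\ldots,\\
a_1a_2&=a^2\left[1+167.10\beta_0a+(115.85\beta_0^2+137.35\beta_1)a^2+\ldots\right],\\
a_1a_2a_3&=a^3\left[1+0.1512\beta_0a+\ldots\right].
\end{aligned}\tag{6.4}
$$

The numbers in (6.3) and (6.4) are the same for every SU(3) gauge theory with Dirac fermions. All dependence on the fermions now sits in the $\beta_k$. The large second scale shift found in [2] is still present. It is caused by the small value of $d_2[0]$, and we make no claim of better numerical convergence.

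**Order $a^5$.** Since $\ell_{{\rm SU}(3)}=6$, all twelve elements of $d_5$, and all twelve of $c_5$, are pure numbers. The residual flavour dependence anticipated in [10, 12] is thus absent in QCD. For any admissible quantity, the elements $d_n[0]$ with $n\le5$ follow from one substitution into $d_n(x_0,\ldots,x_3)$, derived in Appendix B:

$$
x_0=\frac{33}{4},\qquad x_1=-\frac{63}{4},\qquad x_2=\frac{6615}{16},\qquad x_3=\frac{1424871-244944\,\zeta_3}{230}.\tag{6.5}
$$

By (5.4), this point is the same in all the schemes considered in Sec. 5.

Suppose, as in [12], that the generalized Crewther relation $D\,C^{\rm Bjp}=1+\beta(a)\,\mathcal K(a)$ [20] holds at order $a^5$, with the coefficients of $\mathcal K$ polynomial in the moments. Evaluating it at (6.5) gives the flavour-independent six-loop constraint

$$
d_5[0]+c_5[0]=-\sum_{m=1}^4d_m[0]\,c_{5-m}[0]\approx-1.0531\cdot10^5 .\tag{6.6}
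$$

## 7 The limit of matter independence

Let $\ell=\ell_G$ be finite. We show that *for every such group some admissible quantity has no expansion (1.2) with matter-independent elements at order $a^\ell$.* By (P2), the coefficients $\beta_0,\ldots,\beta_{\ell-2}$ contain no $y$. By (P1), it is therefore enough to find a quantity whose $d_\ell$ does contain one.

**The first residual term.** Consider a quantity with a single probe line. For $V=2\ell$, Eq. (2.5) allows a factor $y_{h,k}$ only if $\alpha=0$, $k=0$ and $\deg h=\ell$. The counting in Appendix A then shows that each of the other $\ell$ vertices receives one index of $h$. At least two of these lie on the probe, so there is no room for another matter loop.

Any $f$-vertices must therefore join each other in closed rings. A ring of length $m<\ell$ gives ${\rm tr}_A(\xi^aT^a)^m$. This vanishes for odd $m$ and is a multiple of $\rho^{m/2}$ for even $m$. In both cases the contraction with the traceless $h$ is zero. So there are no $f$-vertices.

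Symmetrizing a loop never removes an $f$-vertex. Hence the only contributing diagrams are those in which $\ell$ gluons join one matter loop directly to the probe. We obtain

$$
d_\ell=\frac{\kappa}{\dim F}\sum_{h\in H_\ell}\frac{(t_F,h)}{(h,h)}\;y_{h,0}+\text{a polynomial in the }s_k .\tag{7.1}
$$

Here the sum runs over the chosen basis and $t_F(\xi)={\rm tr}_F(\xi^aT^a)^\ell$. The number $\kappa$ is the value of the same diagrams in QED with unit charges.

The sum in (7.1) is nonzero unless $t_F\propto\rho^{\ell/2}$. By (P1), some $F$ avoids this exception. For SU(3) the triplet does, because a traceless $3\times3$ matrix satisfies ${\rm tr}X^6=\frac14({\rm tr}X^2)^3+\frac13({\rm tr}X^3)^2$.

**A quantity with $\kappa\ne0$.** For $\ell=4$ the Adler function suffices, since $\kappa=-16K$.

To cover all groups, take the expectation value of the $\overline{\rm MS}$ operator $G^a_{\mu\nu}G^a_{\mu\nu}$ at distance $1/Q$ from a static source in the representation $F$. Normalize it as $\mathcal E=C_Fa+\ldots$. In the diagrams for $\kappa$ the operator is inserted on one of the $\ell$ exchanged lines. These diagrams give the interference of the Coulomb field with the field of the vacuum charge induced at order $\ell-1$ in the source.

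That charge is known [22]. Consider a source $Ze$ at distances far below the Compton wavelength, or equivalently massless fermions. The term of odd order $p\ge3$ is then a point charge $-e\,Q_p(Z\alpha)^p$. Squaring the total field gives

$$
\kappa=-2\,(4\pi)^{\ell-1}Q_{\ell-1}.\tag{7.2}
$$

Appendix C shows that $Q_p>0$ for all odd $p\ge3$. Hence $\kappa\ne0$ for $\ell=4,6,8$, which proves the claim.

The corresponding RG-invariant quantity is the trace anomaly $\beta(a)\mathcal E/a$. Its element $[1]$ at order $a^{\ell+1}$ equals the element $[0]$ of $\mathcal E$ at order $a^\ell$. For SU(3) this is order $a^7$, where Sec. 4 holds unconditionally. So the sixth column depends on the fermion content for an RG-invariant quantity as well.

## 8 Conclusions

We have proved the $\{\beta\}$-expansion on which the seBLM procedure rests. It exists and is unique as long as the quenched QED coefficients do not vanish, which is known through order $a^7$. The scales are then given by (5.3), and the conformal series transforms covariantly between schemes.

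The elements are independent of the fermion content in all columns $j<\ell_G$. The order $\ell_G$ at which a residual dependence first appears cannot be raised in general. For QCD, the BLM aim of moving all fermion dependence into the couplings is therefore achievable through $a^5$, in exactly one way. At order $a^4$ the result is (6.2)–(6.4).

Two questions remain open. We have not shown that $q_k\ne0$ for $k\ge6$. We have also not computed $\kappa$ for the SU(3) Adler function, which is a seven-loop QED quantity.

## Appendix A. Proof of the moment representation

**1. Basis of invariants.** Every homogeneous polynomial is uniquely a sum $\sum_k\rho^kh_k$ with traceless $h_k$. This decomposition commutes with $G$, so an invariant has invariant components.

Traceless tensors of different rank form inequivalent irreducible representations of ${\rm O}(N_A)$. By Schur's lemma, the products $p=\rho^kh$ of degree $m$, including those with $h=1$, form an orthogonal basis of the invariants of that degree. Thus

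$$
t_m=\sum_p\frac{(p,t_m)}{(p,p)}\;p .\tag{A.1}
$$

By Chevalley's theorem [23], the invariants form a polynomial ring with $\rho$ as one generator. So $\dim H_m$ is the number of monomials of degree $m$ in the other generators. Their degrees are:

| group | degrees other than 2 |
|---|---|
| SU(2) | none |
| SU(3) | 3 |
| $G_2$ | 6 |
| $F_4$ | 6, 8, 12 |
| $E_6$ | 5, 6, 8, 9, 12 |
| $E_7$ | 6, 8, 10, 12, 14, 18 |
| $E_8$ | 8, 12, 14, 18, 20, 24, 30 |

All other simple groups have a generator of degree 4. This gives (2.4).

**2. Property (P1).** The moments are linear forms in the $n_r$. Suppose that a finite linear combination of them vanishes, and let $p$ be the corresponding combination of basis polynomials. Replacing $\xi^a$ by $T^a$ and symmetrizing turns $p$ into a central element $z$ of the enveloping algebra.

By assumption, $z$ has zero trace in every irreducible representation. By Schur's lemma it acts as zero in each. Its eigenvalue is a polynomial in the highest weight, so this polynomial vanishes identically. Harish-Chandra's theorem gives $z=0$, and the Poincaré–Birkhoff–Witt theorem gives $p=0$ [23].

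Any $M$ moments are thus linearly independent. We can choose $M$ representations whose multiplicities are related to these moments by an invertible matrix. A polynomial that vanishes at all non-negative integer multiplicities is zero. This proves (P1).

**3. Property (P2).** By $T^aT^b=T^bT^a+if^{abc}T^c$, a matter loop with $m$ vertices equals its symmetrization plus graphs with one loop vertex fewer and one $f$-vertex more. This step changes neither $V$ nor $v$. Repeating it, we may assume that all matter loops are symmetrized.

Loops of odd rank vanish in $\frac12({\rm tr}_r+{\rm tr}_{\bar r})$. In the other loops we insert (A.1) and multiply out. In each resulting term a loop is of one of two types:

- An *$s$-loop* has $2k+2$ vertices and carries $s_k$ times a product of Kronecker deltas.
- A *$y$-loop* has $2k+\deg h$ vertices and carries $y_{h,k}$ times $h$ and $k$ deltas.

The remaining contraction does not depend on the $n_r$. The $s$-loops contain $2|\alpha|$ vertices, none of them on a probe. This gives the first inequality in (2.5). If there is no $y$-loop, it gives the second as well.

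Otherwise fix a $y$-loop, and follow each index of its tensor $h$ through all the deltas. If an index returns to $h$, the term vanishes because $h$ is traceless. If two indices reach the same $f$-vertex, it vanishes because $h$ is symmetric.

In a nonzero term the indices therefore end on $\deg h$ distinct vertices. Each is an $f$-vertex, a probe vertex, or a vertex of another $y$-loop. None belongs to an $s$-loop or to the chosen loop. Hence

$$
V\ge2|\alpha|+(2k+\deg h)+\deg h .\tag{A.2}
$$

Choosing the $y$-loop of largest threshold gives the second inequality in (2.5).

**4. Property (P3).** For $V=2k+2$, Eq. (2.5) excludes $s_m$ with $m>k$. It allows $s_k$ only as a monomial by itself.

This monomial requires a single matter loop that carries all the vertices, with its legs joined in pairs. After symmetrization every such graph equals $(\rho^{k+1},t_{2k+2})=N_As_k$, whatever the pairing. The factor $N_A$ cancels against the projector $\delta^{ab}/N_A$. So the coefficient of $s_k$ is the sum of the Feynman weights of these graphs.

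Setting $f^{abc}=0$ and $T^a=1$ gives QED. There the same graphs are exactly those linear in the number of flavours. The coefficient is therefore $q_k$.

## Appendix B. Explicit formulae

For arbitrary fermion content [21],

$$
\begin{aligned}
\beta_0&=\tfrac{11}3C_A-\tfrac43x_0,\\
\beta_1&=\tfrac{34}3C_A^2-\tfrac{20}3C_Ax_0-4x_1,\\
\beta_2&=\tfrac{2857}{54}C_A^3-\tfrac{1415}{27}C_A^2x_0-\tfrac{205}9C_Ax_1+2x_2+\tfrac{44}9x_0x_1+\tfrac{158}{27}C_Ax_0^2 .
\end{aligned}\tag{B.1}
$$

For $C_F=4/3$, $C_A=3$ and $d_F^{abcd}d_A^{abcd}/\dim F=5/2$, Eqs. (2.2e)–(2.2h) of [12] become

$$
\begin{aligned}
\hat d_4[0,1]&=-\tfrac{1421}9-\tfrac{4984}3\zeta_3+\tfrac{6800}3\zeta_5,\\
\hat d_4[1]&=\tfrac{83963}9-\tfrac{662116}9\zeta_3+31104\zeta_3^2+\tfrac{322760}9\zeta_5-\tfrac{10640}3\zeta_7,\\
\hat d_4[0]&=\tfrac{18355309}{324}+\tfrac{4143782}{27}\zeta_3-256760\zeta_5 .
\end{aligned}\tag{B.2}
$$

Adding $4K/3$, $-22K$ and $106K$, respectively, gives (6.2).

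To find the conformal point, we first solve $\beta_0=\beta_1=\beta_2=0$:

$$
x_0=\tfrac{11}4C_A,\qquad x_1=-\tfrac74C_A^2,\qquad x_2=\tfrac{245}{16}C_A^3 .\tag{B.3}
$$

At these values the four-loop coefficient of [21] reduces to

$$
\beta_3=46x_3-\tfrac{6741}2C_A^4
+\left(\tfrac{704}3\zeta_3-\tfrac{80}9\right)I_{AA}
+\left(\tfrac{512}9-\tfrac{1664}3\zeta_3\right)I_{At}
+\left(\tfrac{512}3\zeta_3-\tfrac{704}9\right)I_{tt}.\tag{B.4}
$$

Here $I_{AA}$, $I_{At}$ and $I_{tt}$ are the contractions of $d_A^{abcd}$ and $t_4^{abcd}$, divided by $N_A$.

For SU(3), the projection used in (3.2) gives $I_{AA}=135/8$, $I_{At}=9s_1/4$ and $I_{tt}=3s_1^2/10$. Equation (3.4) gives $s_1=-159/8$. The last three terms of (B.4) then sum to $(489888\zeta_3-119637)/10$. Setting $\beta_3=0$ yields (6.5).

## Appendix C. Positivity of the induced charge

The induced point charge was computed to all orders in $\nu=Z\alpha$ in [22]. Its nonlinear part can be written as

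$$
\sum_{p\ge3}Q_p\nu^p=\frac4\pi\sum_{k=1}^\infty k\,\bigl[{\rm Im}\,g(z_k)\bigr]_{\rm nl},\tag{C.1}
$$

where

$$
g(z)=\ln\Gamma(z)+\tfrac12\ln z-z\psi(z),\qquad z_k=\sqrt{k^2-\nu^2}-i\nu .
$$

The subscript "nl" means that the term linear in $\nu$ is dropped. The first coefficient is the familiar $Q_3=(\pi^2/6-7/9-2\zeta_3/3)/\pi$.

Binet's second formula for $\ln\Gamma$ gives

$$
g(z)={\rm const}-z+2\int_0^\infty\frac{d\tau}{e^{2\pi\tau}-1}\left[\arctan\frac\tau z+\frac{\tau z}{z^2+\tau^2}\right],\tag{C.2}
$$

with a real constant. The term $-z$ contributes only linearly in $\nu$ to the imaginary part.

Put $u=2\tau/(k^2+\tau^2)$, so that $|z_k\pm i\tau|^2=(k^2+\tau^2)(1\mp u\nu)$. Then

$$
2\,{\rm Im}\arctan\frac\tau{z_k}={\rm artanh}(u\nu),\qquad
2\,{\rm Im}\frac{\tau z_k}{z_k^2+\tau^2}=\frac{\nu\,\tau\,\partial_\tau u}{1-u^2\nu^2}.\tag{C.3}
$$

The sum of these two expressions is $\partial_\tau[\tau\,{\rm artanh}(u\nu)]$. We integrate by parts and expand in $\nu$, which is allowed for $|\nu|<1$ because $0\le u\le1$. The result is

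$$
Q_p=\frac2p\sum_{k=1}^\infty k\int_0^\infty\frac{\tau\,d\tau}{\sinh^2\pi\tau}\left(\frac{2\tau}{k^2+\tau^2}\right)^p,\qquad p=3,5,7,\ldots\tag{C.4}
$$

The sum converges because $u\le2\tau/k^2$, and every term is positive.

## References

[1] S. J. Brodsky, G. P. Lepage and P. B. Mackenzie, Phys. Rev. D **28** (1983) 228.

[2] S. V. Mikhailov, *Generalization of the BLM procedure and its scales in any order of pQCD*, JHEP **06** (2007) 009 [hep-ph/0411397].

[3] G. Grunberg and A. L. Kataev, Phys. Lett. B **279** (1992) 352.

[4] S. J. Brodsky and H. J. Lu, Phys. Rev. D **51** (1995) 3652 [hep-ph/9405218].

[5] S. J. Brodsky, E. Gardi, G. Grunberg and J. Rathsman, Phys. Rev. D **63** (2001) 094017.

[6] M. Mojaza, S. J. Brodsky and X.-G. Wu, Phys. Rev. Lett. **110** (2013) 192001 [arXiv:1212.0049].

[7] G. Cvetič and A. L. Kataev, Phys. Rev. D **94** (2016) 014006 [arXiv:1604.00509].

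[8] I. O. Goriachuk, A. L. Kataev and V. S. Molokoedov, JHEP **05** (2022) 028 [arXiv:2111.12060].

[9] A. L. Kataev and S. V. Mikhailov, Phys. Rev. D **91** (2015) 014007 [arXiv:1408.0122].

[10] S. V. Mikhailov, JHEP **04** (2017) 169 [arXiv:1610.01305].

[11] K. G. Chetyrkin, Nucl. Phys. B **985** (2022) 115988 [arXiv:2206.12948].

[12] P. A. Baikov and S. V. Mikhailov, JHEP **09** (2022) 185 [arXiv:2206.14063].

[13] S. V. Mikhailov, JHEP **10** (2024) 166 [arXiv:2406.15014].

[14] D. Kotlorz and S. V. Mikhailov, arXiv:2606.31592.

[15] T. van Ritbergen, A. N. Schellekens and J. A. M. Vermaseren, Int. J. Mod. Phys. A **14** (1999) 41.

[16] S. Okubo, J. Math. Phys. **23** (1982) 8.

[17] P. A. Baikov, K. G. Chetyrkin, J. H. Kühn and J. Rittinger, JHEP **07** (2012) 017 [arXiv:1206.1284].

[18] Z. Li, M.-x. Luo, T.-Z. Yang and H. X. Zhu, *Six-loop renormalization in quantum electrodynamics*, arXiv:2611.15366.

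[19] P. A. Baikov, K. G. Chetyrkin and J. H. Kühn, Phys. Rev. Lett. **101** (2008) 012002; **104** (2010) 132004.

[20] R. J. Crewther, Phys. Rev. Lett. **28** (1972) 1421; D. J. Broadhurst and A. L. Kataev, Phys. Lett. B **315** (1993) 179.

[21] M. F. Zoller, JHEP **10** (2016) 118 [arXiv:1608.08982].

[22] E. H. Wichmann and N. M. Kroll, Phys. Rev. **101** (1956) 843; L. S. Brown, R. N. Cahn and L. D. McLerran, Phys. Rev. D **12** (1975) 581; A. I. Milstein and V. M. Strakhovenko, Sov. Phys. JETP **57** (1983) 722.

[23] J. E. Humphreys, *Introduction to Lie Algebras and Representation Theory*, Springer (1972), §§17, 23; *Reflection Groups and Coxeter Groups*, Cambridge University Press (1990), Ch. 3.
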